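\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{introframed}{Theorem~\ref{thm:framed}}
\newtheorem*{introas}{Theorem~\ref{thm:as}}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bO}{\overline{\mathcal{O}}}
\newcommand{\bP}{\overline{\mathcal{P}}}
\newcommand{\As}{\mathsf{As}}
\newcommand{\bAs}{\overline{\mathsf{As}}}
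\newcommand{\fE}{\mathsf{f}E_2}
\newcommand{\Lex}{\mathsf{Lex}^{\mathsf{f}}}
\newcommand{\vect}{\mathsf{vect}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Cyclic framed little disks algebras via traces and capping}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
M\"uller and Woike proved that cyclic framed little disks algebras in a symmetric monoidal bicategory are equivalent to self-dual balanced braided algebras, and that for finite linear categories they are equivalent to ribbon Grothendieck-Verdier categories. We give a short proof of both statements as equivalences of 2-groupoids. It has two steps. I) A cyclic algebra is an ordinary algebra with a non-degenerate trace. This principle is known in homotopical settings; we prove the version that we need by subdividing one edge of a tree. II) A trace is determined by its value on the disk, and by the Birman exact sequence this value is subject to exactly one relation, the ribbon condition. No cyclic structure on ribbon braids is used. The same method yields the description of cyclic associative algebras as pivotal Grothendieck-Verdier categories.
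\end{abstract}

\tableofcontents

\section{Introduction and summary}

The framed little disks operad $\fE$ is equivalent to the operad of genus zero surfaces. Since any boundary circle of such a surface can serve as the output, $\fE$ is a cyclic operad in the sense of Getzler and Kapranov \cite{GK95,Bud08}. Its ordinary algebras in a symmetric monoidal bicategory $\cM$ are the balanced braided algebras: objects $X$ with a product $\mu$, a unit, a braiding and a balancing $\theta$. Its cyclic algebras were determined by M\"uller and Woike \cite[Theorem~5.13]{MW23}. For the bicategory $\Lex$ of finite linear categories and left exact functors, their answer is given in terms of the Grothendieck-Verdier duality of Boyarchenko and Drinfeld \cite{BD13}, which goes back to Barr \cite{Bar79}.

The purpose of this article is to give a short proof of their theorem. We state it with one additional item, (ii), through which the proof passes.

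\begin{introframed}
For any symmetric monoidal bicategory $\cM$, the following 2-groupoids are equivalent:
\begin{itemize}
\item[(i)] cyclic framed little disks algebras in $\cM$;
\item[(ii)] balanced braided algebras $X$ in $\cM$ with a 1-morphism $\eps:X\to I$ such that the pairing $\eps\mu$ is non-degenerate and $\eps\mu(\theta\otimes\id)=\eps\mu(\id\otimes\theta)$;
\item[(iii)] self-dual balanced braided algebras in $\cM$.
\end{itemize}
For $\cM=\Lex$, they are equivalent to the 2-groupoid of ribbon Grothendieck-Verdier categories in $\Lex$.
\end{introframed}

The strategy is as follows. In Section~\ref{sec:trace} we show that, for any groupoid-valued cyclic operad $\cO$, a cyclic algebra is an ordinary algebra together with a non-degenerate \emph{trace}, i.e.\ a map of right modules defined on $\cO$. For genus zero surfaces, capping off the output circle presents this right module as a quotient of the free module on one generator. A trace is therefore a single 1-morphism $\eps:X\to I$ that annihilates the kernel of capping. The Birman exact sequence shows that this kernel is generated by differences of two Dehn twists, one around each input of a pair of pants at the output circle (Section~\ref{sec:framed}). This gives the equation in (ii).

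The proof in \cite{MW23} proceeds by generators and relations. It derives a lifting theorem, solves the resulting coherence conditions for the associative operad, constructs a cyclic structure on the ribbon braid operad, compares it with the geometric one, and then solves the coherence conditions for the braiding and the balancing. The cyclic structure on ribbon braids is also treated in \cite{CIW19,RS25}. None of these steps occurs below, and we never compute the effect of a cyclic permutation on a braid. In particular, the associative case \cite[Theorems~4.2 and~4.12]{MW23} is no longer a prerequisite. It has a short proof of its own, which we include as Section~\ref{sec:as}:

\begin{introas}
The 2-groupoid of cyclic associative algebras in $\cM$ is equivalent to that of self-dual algebras in $\cM$. For $\cM=\Lex$, it is equivalent to the 2-groupoid of pivotal Grothendieck-Verdier categories in $\Lex$.
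\end{introas}

Several of the ideas that we use are due to others:
\begin{itemize}
\item Willwacher \cite{Wil24} showed that a cyclic operad can be recovered, in a homotopical sense, from its underlying operad and a pointed right module. An $\infty$-categorical version, including the description of cyclic algebras by non-degenerate module maps, is announced by Barkan and Steinebrunner in \cite[Theorem~4.9 and Section~4.4]{Ste25}. A proof for $\infty$-operads is given by Arakawa, Carmona and Pratali \cite[Theorem~6.15 and Corollary~6.16]{ACP26}. Our Trace Theorem is the two-dimensional case of this principle, and we claim no novelty for its statement. We prove it directly and use none of these results.
\item Traces as maps of right modules were introduced by Markl \cite{Mar99}. Describing a Frobenius pseudomonoid by a form $\eps$ is due to Street \cite{Str04}, see also \cite[Section~4.2]{MW23}.
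\item Enriquez \cite{Enr10} studies functors out of a balanced braided category that factor through genus zero mapping class groups. The relation in (ii) appears there as a consequence of his axioms. In the semisimple case, the relation between genus zero modular functors and ribbon structures is a theorem of Bakalov and Kirillov \cite[Chapter~5]{BK01}.
\end{itemize}
Our contribution is the elementary proof of the Trace Theorem and its combination with capping, which together replace the coherence computations of \cite{MW23}.

From \cite{MW23} we take only definitions. Apart from standard coherence theory for bicategories and their dual pairs, we quote three results, each stated where it is used: the description of the ordinary algebras over the two operads, the duality of a finite category with its opposite, and the capping and Birman sequences. The first two are also inputs to \cite{MW23}.

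\section{Cyclic operads and their algebras}

Throughout, $\cM$ is a symmetric monoidal bicategory with unit $I$, whose coherence data we suppress. All our operads take values in groupoids, so only invertible 2-morphisms matter. We write $\cM(Y,Z)$ for the groupoid of 1-morphisms $Y\to Z$ and invertible 2-morphisms.

\subsection{Preliminaries on trees, operads and modules}

A \emph{tree} is a finite connected graph without cycles that has at least one vertex and at least one leg. Its legs may be relabeled, so that trees with one vertex encode bijections. We write $H_v$ for the set of half edges at a vertex $v$. If $x$ is a vertex of $T$ and $S$ is a tree with set of legs $H_x$, then $T\circ_xS$ is the tree obtained by substituting $S$ for $x$.

In \cite{Cos04,MW23}, a cyclic operad is a weak symmetric monoidal functor on a category of forests. We spell this out on connected forests. A \emph{cyclic operad} $\cO$ consists of groupoids $\cO(L)$ for non-empty finite sets $L$ and, for each tree $T$ with set of legs $L$, a composition functor
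\[
\prod_{v}\cO(H_v)\longrightarrow\cO(L)\ ,\qquad o=(o_v)\longmapsto\langle T;o\rangle\ .
\]
Composition is compatible with substitution of trees up to coherent isomorphism. If $T$ is clear, we just list the decorations, as in $\langle a,b\rangle$.

All operads have a \emph{unit} $e\in\cO(\{0,1\})$. It is a homotopy fixed point for the exchange of $0$ and $1$, so it can decorate a bivalent vertex without an order on the two half edges being chosen. Such a vertex can be erased by a natural isomorphism $\langle e,o\rangle\cong o$, and all ways of erasing unit vertices and composing agree. We suppress these isomorphisms and those for substitution.

\begin{definition}\label{def:map}
A \emph{map of cyclic operads} $A:\cO\to\cP$ consists of functors $A:\cO(L)\to\cP(L)$, natural isomorphisms $A_T:\langle T;Ao\rangle\to A\langle T;o\rangle$, and a $\mathbb{Z}_2$-equivariant isomorphism $\iota:e\to Ae$, subject to the following conditions:
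\begin{itemize}
\item[(A1)] $A_{T\circ_xS}=A_T\circ A_S$, where $A_S$ is applied at the vertex $x$. For an identity tree, $A_T$ is the identity.
\item[(A2)] If $E$ is the tree that attaches $e$ to one leg of $o$, then $A_E\circ\iota:\langle e,Ao\rangle\to A\langle e,o\rangle$ is the identity of $Ao$.
\end{itemize}
An isomorphism of such maps is a family of natural isomorphisms that commutes with all $A_T$ and with $\iota$.
\end{definition}

There are two ways to orient a tree, and each gives a part of the structure of $\cO$.
\begin{itemize}
\item A \emph{rooted} tree has a distinguished leg. Each vertex is then rooted at the half edge that points to this leg. Composition along rooted trees defines the underlying ordinary operad $\bO$, with $\bO(L)=\cO(L\sqcup\{0\})$ for any finite set $L$. Maps $f$ of ordinary operads are defined as above, with isomorphisms $f_T$ for rooted trees only, and with a unit isomorphism $\eta:e\to fe$ that need not be equivariant.
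\item A \emph{marked} tree $(T,v)$ has a distinguished vertex. Each other vertex is then rooted at the half edge that points to $v$. A \emph{right $\bO$-module} $\cQ$ consists of groupoids $\cQ(L)$, $L\neq\emptyset$, with a coherently associative and unital composition along marked trees. Here the marked vertex is decorated by $\cQ$, and all others by $\bO$. Both $\cO$ and $\bO$ are right $\bO$-modules.
\end{itemize}

\begin{definition}\label{def:modulemap}
Let $f:\bO\to\bP$ be a map of operads, $\cQ$ a right $\bO$-module and $\cN$ a right $\bP$-module. A \emph{module map} $g:\cQ\to\cN$ \emph{over} $f$ consists of functors $g:\cQ(L)\to\cN(L)$ and natural isomorphisms
\[
g_{T,v}:\langle T;go_v,(fo_w)_{w\neq v}\rangle\longrightarrow g\langle T;o\rangle
\]
for marked trees, which are identities for identity trees and satisfy:
\begin{itemize}
\item[(M1)] $g_{T\circ_xS,v}=g_{T,x}\circ g_{S,v}$ for every vertex $v$ of $S$.
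\item[(M2)] $g_{T\circ_xS,v}=g_{T,v}\circ f_S$ for every vertex $v\neq x$ of $T$.
\item[(M3)] If $E$ attaches $e$ to one leg of $o$ and is marked at $o$, then $g_{E,o}\circ\eta$ is the identity of $go$.
\end{itemize}
\end{definition}

\subsection{Endomorphism operads and cyclic algebras}

An object $X\in\cM$ has an endomorphism operad $\End_X(L)=\cM(X^{\otimes L},X)$. It acts by precomposition on the right module $\cN_X(L)=\cM(X^{\otimes L},I)$. An \emph{$\bO$-algebra} structure on $X$ is a map of operads $B:\bO\to\End_X$.

A pairing $\kappa:X\otimes X\to I$ is \emph{symmetric} if it is equipped with the structure of a homotopy fixed point for the exchange of the two factors. It is \emph{non-degenerate} if there is a copairing $\Delta:I\to X\otimes X$ for which the two snake composites are isomorphic to the identity. The copairing and the snake isomorphisms can be chosen, essentially uniquely, so that the swallowtail identities hold \cite[Section~2]{Pst14}. These identities say that the two ways of cancelling a pair $\kappa,\Delta$ in a chain $\kappa,\Delta,\kappa$ agree, and likewise for a chain $\Delta,\kappa,\Delta$.

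For symmetric non-degenerate $\kappa$, the \emph{cyclic endomorphism operad} has the groupoids $\End_\kappa(L)=\cM(X^{\otimes L},I)$. Composition inserts $\Delta$ on each internal edge. The unit is $\kappa$, and it is erased by a snake isomorphism. A \emph{cyclic $\cO$-algebra} is a triple $(X,\kappa,A)$, where $A:\cO\to\End_\kappa$ is a map of cyclic operads \cite[Section~2]{MW23}.

\begin{remark}[2-groupoids of structures]\label{rem:fibers}
Each kind of structure on $X$ considered below forms a groupoid and can be pulled back along equivalences in $\cM$. Objects with such a structure form a 2-groupoid. A 1-morphism is an equivalence $F:X\to X'$ together with an isomorphism between the structure on $X$ and the pullback of the one on $X'$. A 2-morphism is a compatible isomorphism $F\cong F'$. For cyclic algebras this is the 2-groupoid of \cite[Section~2]{MW23}, where it is described through arrow categories.

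The groupoids of structures are the fibers of the projection to the 2-groupoid of objects of $\cM$. A construction that commutes with pullback and is an equivalence for each fixed $X$ is therefore an equivalence of 2-groupoids. All constructions below commute with pullback, so we always keep $X$ fixed.
\end{remark}

\begin{lemma}\label{lem:end}
Let $\cP=\End_\kappa$. The functors $h\mapsto\kappa\circ(\id_X\otimes h)$ form an equivalence of operads $\End_X\to\bP$. Under it, the right module $\cP$ becomes $\cN_X$.
\end{lemma}

\begin{proof}
The functors are equivalences because $\kappa$ is non-degenerate. Consider a rooted or marked tree in which each rooted vertex $w$ is decorated by $\kappa\circ(\id_X\otimes h_w)$. Each internal edge is the root of exactly one vertex, and a snake isomorphism cancels the $\Delta$ on this edge against the $\kappa$ of that vertex. What remains is the composite of the $h_w$, followed by $\kappa$ in the rooted case and by the decoration of the marked vertex in the marked case. Cancellations at different edges commute by the interchange law, so these isomorphisms are compatible with substitution. The identity of $X$ is sent to $\kappa$, and the unit conditions hold by the swallowtail identities.
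\end{proof}

\subsection{Forms and Grothendieck-Verdier duality}

Let $X$ be an associative algebra in $\cM$ up to coherent isomorphism, with product $\mu$ and left unitor $\ell$. We write $xy$ for $\mu$ and $1$ for the unit. Formulae in variables $x,y,z$ stand for 1-morphisms and 2-morphisms on tensor powers of $X$, and substitution for a variable means whiskering.

A \emph{form} on $X$ is a 1-morphism $\eps:X\to I$. It is \emph{non-degenerate} if the pairing $\eps\mu$ is. The self-dual algebras of \cite{MW23} are formulated with a different datum, which we call an \emph{invariant pairing}: a pairing $\kappa$ with an isomorphism $\gamma_{x,y}:\kappa(1,xy)\to\kappa(x,y)$ such that $\gamma_{1,y}=\kappa(1,\ell_y)$.

\begin{lemma}\label{lem:forms}
The functor $\eps\mapsto(\eps\mu,\eps(\ell_{xy}))$ is an equivalence from forms to invariant pairings.
\end{lemma}

\begin{proof}
The functor is well-defined because $\ell_{1y}=1\,\ell_y$. An inverse is $(\kappa,\gamma)\mapsto\kappa(1,-)$. On forms, the composite of the two functors is isomorphic to the identity via $\ell$. On invariant pairings, the composite sends $(\kappa,\gamma)$ to $(\kappa',\gamma')$ with $\kappa'(x,y)=\kappa(1,xy)$ and $\gamma'_{x,y}=\kappa(1,\ell_{xy})=\gamma_{1,xy}$. The last equation says that $\gamma:\kappa'\to\kappa$ is an isomorphism of invariant pairings. It is natural in $(\kappa,\gamma)$.
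\end{proof}

Let $\Lex$ be the bicategory of finite linear categories over an algebraically closed field, left exact functors and natural transformations, with the Deligne product $\boxtimes$ and unit $\vect$. We use the following facts for $\cC\in\Lex$ \cite[Theorem~3.2 and Section~3.7]{FSS20}. The functor $K\mapsto\cC(K,-)$ is an equivalence from $\cC^\opp$ to the category of left exact functors $\cC\to\vect$. The pairing $\cC(-,-):\cC^\opp\boxtimes\cC\to\vect$ exhibits $\cC^\opp$ as the dual of $\cC$.

Let $\cC$ be an algebra in $\Lex$ and $K\in\cC$. Since the monoidal product is left exact in each variable, there is a left exact functor $D:\cC\to\cC^\opp$ with natural isomorphisms
\begin{equation}\label{eq:D}
\cC(K,U\otimes V)\cong\cC(DU,V)\ .
\end{equation}
The pair $(\cC,K)$ is a \emph{Grothendieck-Verdier category in $\Lex$} if $D$ is an equivalence. As in \cite{MW23}, this convention is dual to the one of \cite{BD13}. An equivalence of such categories is a linear monoidal equivalence $F$ with an isomorphism $FK\cong K'$.

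\begin{lemma}\label{lem:GV}
The assignment $K\mapsto\eps=\cC(K,-)$ is an equivalence between Grothendieck-Verdier structures and non-degenerate forms on $\cC$.
\end{lemma}

\begin{proof}
Objects $K$ correspond to forms by the first fact above. By \eqref{eq:D}, the pairing $\eps\mu$ is the duality pairing $\cC(-,-)$ precomposed with $D\boxtimes\id$. By uniqueness of duals, it is non-degenerate if and only if $D$ is an equivalence.
\end{proof}

\section{The Trace Theorem}\label{sec:trace}

\subsection{General version}

Let $\cO$ and $\cP$ be cyclic operads. A \emph{pointed pair} $(f,g,\iota)$ from $\cO$ to $\cP$ consists of a map of operads $f:\bO\to\bP$, a module map $g:\cO\to\cP$ over $f$, and a $\mathbb{Z}_2$-equivariant isomorphism $\iota:e\to ge$. An isomorphism of pointed pairs consists of isomorphisms $f\cong f'$ and $g\cong g'$ that commute with all structure isomorphisms.

\begin{proposition}\label{prop:pairs}
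The functor $A\mapsto(A,A,\iota)$ from maps of cyclic operads $\cO\to\cP$ to pointed pairs is an equivalence of groupoids.
\end{proposition}

\begin{proof}
Let $(f,g,\iota)$ be a pointed pair. For $o\in\cO(L)$ and $r\in L$, write $f_ro$ for the value of $f$ on $o$ with root $r$. Let $E_r$ be the tree that attaches $e$ to the leg $r$, and mark it at $e$. We obtain a natural isomorphism
\begin{equation}\label{eq:lambda}
\lambda_o:\ f_ro=\langle e,f_ro\rangle\xrightarrow{\ \iota\ }\langle ge,f_ro\rangle\xrightarrow{\ g_{E_r,e}\ }g\langle e,o\rangle=go\ .
\end{equation}
Since $\iota$ is equivariant, it does not matter which of the two legs of $e$ is attached to $r$. We put $A=g$ on operations. For a marked tree $(T,v)$, we define
\[
A_{T,v}=g_{T,v}\circ\prod_{w\neq v}\lambda_{o_w}^{-1}\ :\ \langle T;go\rangle\longrightarrow g\langle T;o\rangle\ ,
\]
where each $w$ is rooted towards $v$. For every vertex $v$ of $S$, condition (M1) gives
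\begin{equation}\label{eq:subst}
A_{T\circ_xS,v}=A_{T,x}\circ A_{S,v}\ .
\end{equation}

\begin{itemize}
\item[(i)] \emph{$A_{T,v}$ does not depend on $v$.} Suppose first that $T$ has two vertices, decorated by $a$ and $b$. Subdivide the internal edge by a vertex decorated by $e$, and call the new tree $T'$. Consider
\[
g_{T',e}\circ\iota:\ \langle fa,fb\rangle=\langle fa,e,fb\rangle\longrightarrow g\langle a,e,b\rangle=g\langle a,b\rangle\ .
\]
The tree $T'$ arises from $T$ by substituting $\langle a,e\rangle$ for $a$, and also by substituting $\langle e,b\rangle$ for $b$. Applying (M1) to these two descriptions gives
\[
g_{T,a}\circ\lambda_a=g_{T',e}\circ\iota=g_{T,b}\circ\lambda_b\ .
\]
Precomposing with $\lambda_a^{-1}$ and $\lambda_b^{-1}$ yields $A_{T,a}=A_{T,b}$.

Now let $v$ and $w$ be adjacent vertices of an arbitrary tree $T$. Write $T=T''\circ_xS$, where $S$ is the subtree with vertices $v$ and $w$. By \eqref{eq:subst} and the case just treated, $A_{T,v}=A_{T,w}$. Since $T$ is connected, the claim follows. We write $A_T$ for the common value.

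\item[(ii)] \emph{$A$ is a map of cyclic operads.} Condition (A1) is \eqref{eq:subst}. For (A2), mark $E_r$ at $e$. Then $A_{E_r}\circ\iota=\lambda_o\circ\lambda_o^{-1}$ by \eqref{eq:lambda}.

\item[(iii)] \emph{$(\lambda,\id)$ is an isomorphism from $(f,g,\iota)$ to $(A,A,\iota)$.} Compatibility with the $g_{T,v}$ is the definition of $A_T$. Next let $T$ be a tree with root $r$, and let $E$ be obtained by attaching $e$ to $r$. Thus $E$ is the result of substituting $T$ for the unmarked vertex of $E_r$. We find
\[
\lambda_{\langle T;o\rangle}\circ f_T\ =\ g_{E,e}\circ\iota\ =\ A_E\circ\iota\circ\prod_w\lambda_{o_w}\ =\ A_T\circ\prod_w\lambda_{o_w}\ ,
\]
where $w$ runs over the vertices of $T$. The first equality is (M2), the second is the definition of $A_E$, and the third is (A1) with (A2). This is compatibility with the $f_T$. Finally, (M3) for $o=e$ gives $\lambda_e\circ\eta=\iota$, which is compatibility with the units.
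\end{itemize}
This proves essential surjectivity. For a pair of the form $(A,A,\iota)$, we have $\lambda=\id$ by (A2). An isomorphism $(\alpha,\beta)$ between two such pairs commutes with the isomorphisms \eqref{eq:lambda}, so $\alpha=\beta$ for every choice of root. The remaining conditions say exactly that $\beta$ is an isomorphism of maps of cyclic operads. Hence the functor is fully faithful.
\end{proof}

\begin{definition}
Let $(X,B)$ be an $\bO$-algebra and $\cQ$ a right $\bO$-module. A \emph{$\cQ$-trace} on $X$ is a module map $t:\cQ\to\cN_X$ over $B$. An $\cO$-trace is \emph{non-degenerate} if the pairing $t(e)$ is non-degenerate.
\end{definition}

\begin{theorem}[Trace Theorem]\label{thm:trace}
For any groupoid-valued cyclic operad $\cO$, the 2-groupoid of cyclic $\cO$-algebras in $\cM$ is equivalent to the 2-groupoid of $\bO$-algebras with a non-degenerate $\cO$-trace.
\end{theorem}

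\begin{proof}
Fix $X$. By Proposition~\ref{prop:pairs} and Lemma~\ref{lem:end}, cyclic algebra structures $(\kappa,A)$ on $X$ are equivalent to tuples $(\kappa,B,t,\iota)$. Here $B$ is an $\bO$-algebra structure, $t$ is an $\cO$-trace, and $\iota:\kappa\to t(e)$ is an isomorphism of symmetric pairings; the symmetry of $t(e)$ is induced by that of $e$. Given $(B,t)$, a choice of $(\kappa,\iota)$ exists if and only if $t$ is non-degenerate, and it is then unique up to unique isomorphism.
\end{proof}

\subsection{Traces on free modules and on quotients}

Two formal observations allow us to compute traces. We fix an $\bO$-algebra $(X,B)$.

\begin{lemma}\label{lem:yoneda}
The functor $\eps\mapsto\eps B$ is an equivalence from $\cM(X,I)$ to the groupoid of $\bO$-traces.
\end{lemma}

\begin{proof}
This is the Yoneda Lemma. An inverse sends $s$ to $s(e)$, where $e$ is regarded as a unary operation. Indeed, $\eps B(e)\cong\eps$. Conversely, the structure isomorphisms $s(e)\circ B(o)\to s\langle e,o\rangle=s(o)$ form an isomorphism of module maps by (M1) and (M2), and it is natural in $s$.
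\end{proof}

The \emph{kernel} of a functor $p$ between groupoids consists of the automorphisms that $p$ sends to identities. A functor \emph{annihilates} the kernel if it also sends them to identities.

\begin{lemma}\label{lem:descent}
Let $p:\cQ'\to\cQ$ be a map of right $\bO$-modules whose functors are full and essentially surjective. Then $t\mapsto tp$ is an equivalence from $\cQ$-traces to those $\cQ'$-traces that annihilate the kernel of $p$.
\end{lemma}

\begin{proof}
Precomposition with a full and essentially surjective functor between groupoids is fully faithful on functor categories. Its essential image consists of the functors that annihilate the kernel. Hence the functors of a $\cQ'$-trace descend to $\cQ$ precisely under the stated condition. The structure isomorphisms of the trace are natural transformations between functors on $\cQ'(H_v)\times\prod_{w\neq v}\cO(H_w)$. They descend uniquely, because $p\times\id$ is again full and essentially surjective. For the same reason, (M1)--(M3) can be checked after precomposition with $p$, and isomorphisms of traces descend uniquely.
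\end{proof}

Both of our operads have a nullary operation $u\in\cO(\{0\})$, which acts as the unit of an algebra. Attaching $u$ to the root defines a map of right modules, the \emph{capping map}
\[
\pi:\bO(L)\longrightarrow\cO(L)\ ,\qquad o\longmapsto\langle u,o\rangle\qquad(L\neq\emptyset)\ .
\]
By Lemma~\ref{lem:yoneda}, an $\cO$-trace satisfies $t\pi\cong\eps B$ for the form $\eps=t(u)$. In both operads the binary product satisfies $\pi(\mu)\cong e$. Hence $t(e)\cong\eps\mu$, and
\begin{equation}\label{eq:nondeg}
t\text{ is non-degenerate}\quad\Longleftrightarrow\quad\eps\text{ is non-degenerate}\ .
\end{equation}

\section{Cyclic associative algebras and pivotal Grothendieck-Verdier structures}\label{sec:as}

This section is not needed for Section~\ref{sec:framed}.

The cyclic associative operad has as $\As(L)$ the set of cyclic orders on $L$. The elements of $\bAs(L)$ are the linear orders, which we write as words, and $\pi$ closes a word up to a cyclic word. By Mac Lane's coherence theorem, $\bAs$-algebras in $\cM$ are associative algebras up to coherent isomorphism. We suppress their associators and unitors.

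A \emph{pivotal structure} on a form $\eps$ is an isomorphism $\psi_{x,y}:\eps(xy)\to\eps(yx)$ such that
\begin{equation}\label{eq:pivotal}
\psi_{y,x}\,\psi_{x,y}=\id\ ,\qquad\psi_{yz,x}\,\psi_{zx,y}\,\psi_{xy,z}=\id\ .
\end{equation}
A \emph{self-dual algebra} \cite[Definition~4.1]{MW23} is an algebra with a non-degenerate invariant pairing $(\kappa,\gamma)$ and a symmetry of $\kappa$, such that the symmetry, transported along $\gamma$, satisfies \eqref{eq:pivotal}. A Grothendieck-Verdier category is \emph{pivotal} if the form $\cC(K,-)$ is equipped with a pivotal structure.

\begin{theorem}\label{thm:as}
The 2-groupoid of cyclic associative algebras in $\cM$ is equivalent to that of self-dual algebras in $\cM$. For $\cM=\Lex$, it is equivalent to the 2-groupoid of pivotal Grothendieck-Verdier categories in $\Lex$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:trace}, \eqref{eq:nondeg} and Lemmas~\ref{lem:forms} and~\ref{lem:GV}, it suffices to show that $\As$-traces are equivalent to forms with a pivotal structure.

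Let $\cR(L)$ be the groupoid with objects $\bAs(L)$ and a unique morphism $w\to w'$ whenever $w'$ is a rotation of $w$. Then $\cR\to\As$ is a map of right modules that is full and essentially surjective with trivial kernel. By Lemma~\ref{lem:descent} we may consider $\cR$-traces instead. By Lemma~\ref{lem:yoneda}, an $\cR$-trace is a form $\eps$ together with isomorphisms $\eps(w)\to\eps(w')$ for all rotations, compatible with composition of rotations and with substitution of words for letters.

Every rotation $w_1w_2\to w_2w_1$ arises from $xy\to yx$ by substitution. The isomorphisms are therefore determined by a single one, $\psi_{x,y}$. It satisfies \eqref{eq:pivotal} because $\cR(L)$ has no non-trivial automorphisms. Likewise, an isomorphism of forms is an isomorphism of $\cR$-traces if and only if it commutes with $\psi$.

Conversely, let $\psi$ satisfy \eqref{eq:pivotal}. Putting $y=z=1$ in the second equation and using the first gives $\psi_{x,1}=\id$, and hence $\psi_{1,x}=\id$. The two equations also give
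\begin{equation}\label{eq:add}
\psi_{zx,y}\,\psi_{xy,z}=\psi_{x,yz}\ .
\end{equation}
For a word $w=w_1w_2$ of length $n$ in which $w_2$ has length $k$, put $\rho_k=\psi_{w_1,w_2}$. Then $\rho_0=\rho_n=\id$, and \eqref{eq:add} says that $\rho_j\rho_k=\rho_{j+k}$ for $j+k\le n$. Thus $\rho_k$ is the $k$-fold iterate of $\rho_1$, and the $n$-fold iterate is the identity. Hence the $\rho_k$ define a functor on $\cR(L)$. Substituting words for letters, the empty word included, turns $\psi_{w_1,w_2}$ into the isomorphism $\psi_{w_1',w_2'}$ for the substituted words. We have obtained an $\cR$-trace.
\end{proof}

\section{Cyclic framed little disks algebras and ribbon Grothendieck-Verdier structures}\label{sec:framed}

\subsection{The kernel of the capping map}

The cyclic structure on $\fE$ is the one of the operad of genus zero surfaces \cite{Bud08}, \cite[Section~5.2]{MW23}, and from now on $\cO$ denotes this operad. An object of $\cO(L)$ is a compact connected oriented surface of genus zero whose boundary circles are parametrized and labeled by $L$. Morphisms are isotopy classes of orientation-preserving diffeomorphisms that respect the parametrizations. Composition is gluing. Each groupoid $\cO(L)$ is connected, and the automorphism group of $\Sigma$ is the mapping class group $\Map(\Sigma)$.

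The unit $e$ is the cylinder, $u$ is the disk, and $\mu$ is the pair of pants. We write $T_a$ for the Dehn twist about a curve $a$, and $\theta$ for the Dehn twist of the cylinder. The capping map $\pi$ glues a disk to the root circle $\partial_0$.

We use two textbook facts about mapping class groups. Let $S$ be a compact connected oriented surface with non-empty boundary. Let $\Sigma$ be obtained from $S$ by removing an open disk with center $p$, and let $\partial_0$ be the new boundary circle.
\begin{itemize}
\item The homomorphism $\Map(\Sigma)\to\Map(S,p)$ is surjective, and its kernel is generated by $T_{\partial_0}$ \cite[Proposition~3.19]{FM12}.
\item The sequence $\pi_1(S,p)\to\Map(S,p)\to\Map(S)\to1$ is exact. The first map sends a simple loop to $T_aT_b^{-1}$, where $a$ and $b$ are the two boundary curves of an annular neighborhood of the loop \cite{Bir69}, \cite[Theorem~4.6 and Fact~4.7]{FM12}.
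\end{itemize}
The second fact is usually stated for $\chi(S)<0$, where the first map is also injective. We do not need injectivity. The part stated here is the homotopy sequence of the fibration that evaluates a diffeomorphism at $p$, and it holds for the disk and the annulus as well.

A \emph{root pair} in $\Sigma\in\bO(L)$ is a pair $(a,b)$ of disjoint simple closed curves in the interior of $\Sigma$ that bound a pair of pants together with $\partial_0$. The curves are allowed to bound disks or to be parallel to the boundary.

\begin{lemma}\label{lem:birman}
For $L\neq\emptyset$, the functor $\pi:\bO(L)\to\cO(L)$ is full and essentially surjective. Its kernel at $\Sigma$ is generated by the elements $T_aT_b^{-1}$ for root pairs $(a,b)$.
\end{lemma}

\begin{proof}
Put $S=\pi\Sigma$. On automorphism groups, $\pi$ is the composite of the two surjections $\Map(\Sigma)\to\Map(S,p)\to\Map(S)$. Since both groupoids are connected, $\pi$ is full and essentially surjective.

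The curves of a root pair bound an annulus in $S$, so $T_aT_b^{-1}$ lies in the kernel. Conversely, the kernel is generated by $T_{\partial_0}$ together with lifts of the images of generators of $\pi_1(S,p)$. We can choose these generators to be simple loops, and their annular neighborhoods to contain the cap in their interior. The boundary of such a neighborhood is a root pair $(a,b)$, and $T_aT_b^{-1}\in\Map(\Sigma)$ is the required lift. Finally, $T_{\partial_0}=T_aT_b^{-1}$ for the root pair in which $a$ is parallel to $\partial_0$ and $b$ bounds a small disk between $\partial_0$ and $a$.
\end{proof}

\subsection{The characterization of cyclic framed little disks algebras}

A \emph{balanced braided algebra} in $\cM$ is an associative algebra up to coherent isomorphism with a braiding $c_{x,y}:xy\to yx$ satisfying the hexagon axioms, and an automorphism $\theta$ of $\id_X$ satisfying $\theta_1=\id$ and $\theta_{xy}=c_{y,x}c_{x,y}(\theta_x\theta_y)$.

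The non-cyclic theory is classical. The 2-groupoid of $\bO$-algebras $(X,B)$ in $\cM$ is equivalent to that of balanced braided algebras, with product $B(\mu)$, unit $B(u)$ and balancing $B(\theta)$. This is the presentation of $\fE$ by ribbon braids; see \cite{Wah01}, \cite[Section~7]{SW03} and \cite{BHR19}, and \cite[Section~4]{Wee19} for the passage to bicategories.

\begin{proposition}\label{prop:traces}
For a balanced braided algebra $X$, the functor $t\mapsto\eps=t(u)$ is an equivalence from $\cO$-traces to the full subgroupoid of forms that satisfy
\begin{equation}\label{eq:ribbon}
\eps\mu(\theta\otimes\id)=\eps\mu(\id\otimes\theta)
\end{equation}
as automorphisms of $\eps\mu$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:yoneda}, \ref{lem:descent} and~\ref{lem:birman}, $\cO$-traces are equivalent to forms $\eps$ with $\eps B(T_a)=\eps B(T_b)$ for all root pairs $(a,b)$ in all $\Sigma$.

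Since $\Sigma$ has genus zero, both $a$ and $b$ are separating. Cutting along them gives an isomorphism $\Sigma\cong\langle\mu,\Sigma_a,\Sigma_b\rangle$, where $\Sigma_a$ and $\Sigma_b$ are glued to the two inputs of $\mu$. Under it, $T_a$ and $T_b$ are given by $\theta$ on a cylinder inserted at the first and at the second input, respectively. The structure isomorphisms of $B$ are natural. They therefore identify $\eps B(T_a)$ and $\eps B(T_b)$ with the two sides of \eqref{eq:ribbon}, whiskered with $B(\Sigma_a)\otimes B(\Sigma_b)$. Thus \eqref{eq:ribbon} implies the condition for every root pair. Conversely, \eqref{eq:ribbon} is the case $\Sigma_a=\Sigma_b=e$.
\end{proof}

A \emph{self-dual balanced braided algebra} \cite[Definition~5.4]{MW23} is a balanced braided algebra with a non-degenerate invariant pairing $(\kappa,\gamma)$ such that $\kappa(\theta\otimes\id)=\kappa(\id\otimes\theta)$. A \emph{ribbon Grothendieck-Verdier category in $\Lex$} is a balanced braided algebra $\cC$ in $\Lex$ with a Grothendieck-Verdier structure such that $D\theta_U=\theta_{DU}$ for all $U\in\cC$.

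\begin{theorem}\label{thm:framed}
For any symmetric monoidal bicategory $\cM$, the following 2-groupoids are equivalent:
\begin{itemize}
\item[(i)] cyclic framed little disks algebras in $\cM$;
\item[(ii)] balanced braided algebras in $\cM$ with a non-degenerate form satisfying \eqref{eq:ribbon};
\item[(iii)] self-dual balanced braided algebras in $\cM$.
\end{itemize}
For $\cM=\Lex$, they are equivalent to the 2-groupoid of ribbon Grothendieck-Verdier categories in $\Lex$.
\end{theorem}

\begin{proof}
The equivalence of (i) and (ii) follows from Theorem~\ref{thm:trace}, Proposition~\ref{prop:traces} and \eqref{eq:nondeg}. The equivalence of (ii) and (iii) is Lemma~\ref{lem:forms}: for $\kappa=\eps\mu$, the conditions on the two sides are the same.

Let $\cM=\Lex$. By Lemma~\ref{lem:GV}, non-degenerate forms $\eps=\cC(K,-)$ are Grothendieck-Verdier structures. Condition \eqref{eq:ribbon} says that $\theta_U\otimes\id_V$ and $\id_U\otimes\theta_V$ induce the same automorphism of $\cC(K,U\otimes V)\cong\cC(DU,V)$ for all $U$ and $V$. The first acts by precomposition with $D\theta_U$. The second acts by postcomposition with $\theta_V$, which equals precomposition with $\theta_{DU}$ because $\theta$ is natural. By the Yoneda Lemma, \eqref{eq:ribbon} is equivalent to $D\theta_U=\theta_{DU}$ for all $U$.
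\end{proof}

\begin{remark}
The equivalence from (i) to (ii) is given by restriction. It retains the underlying non-cyclic algebra and the value on the disk. In particular, the symmetry of the pairing is not part of the data in (ii). It is supplied by the symmetry of the cylinder, and its coherence conditions hold because they hold for surfaces.
\end{remark}

\end{document}
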